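# The exact unicity locus of the Kauffman bracket skein algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unicity theorem of Frohman, Kania-Bartoszynska and Lê says that, at a root of unity ζ, a generic classical shadow of the Kauffman bracket skein algebra determines a unique irreducible representation, of maximal dimension. We determine exactly which shadows have this property, for every root of unity and every finite type surface of Euler characteristic χ ≤ −2. If χ ≤ −3 and ζ⁴ ≠ 1, they are precisely the smooth points of the variety of shadows. This proves a conjecture of Lê and Yu for closed surfaces of genus at least three. For χ = −2 we describe all the additional points.

## 1. Introduction

Let $F=F_{g,p}$ be the closed oriented surface $\bar F$ of genus $g$ with $p$ punctures. Write $\partial_1,\dots,\partial_p$ for its peripheral loops and $\chi=2-2g-p$. Let $K=K(F)$ be its Kauffman bracket skein algebra at a root of unity $\zeta$ of order $n$, and let $Z=Z(F)$ be the center.

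Barrett's isomorphism $K_\zeta\cong K_{-\zeta}$ [Ba] only changes the signs of multicurves, so **we assume that $n$ is even**. Put
$$q=\zeta^2,\qquad m=\operatorname{ord}(q^2),\qquad m'=\operatorname{ord}(q),\qquad \sigma=(-q)^m\in\{\pm1\}.$$

Let $X=X(F)$ be the $SL_2(\mathbb C)$-character variety. We represent its points by semisimple representations $\rho$. Let $H=H^1(\bar F;\{\pm1\})$ if $4\mid n$, and $H=\{1\}$ otherwise. It acts on $X$ by $\rho\mapsto u\rho$. With $T_m(t+t^{-1})=t^m+t^{-m}$, the *variety of shadows* is
$$Y=\operatorname{MaxSpec}Z=\tilde Y/H,\qquad \tilde Y=\{(\rho,w)\in X\times\mathbb C^p:\ T_m(w_i)=\sigma\operatorname{tr}\rho(\partial_i)\}.$$

The unicity theorem [FKL1] gives an unspecified dense open subset of $Y$ over which there is a unique irreducible representation, of dimension equal to the PI degree $D$. For $\chi<0$, [FKL2] gives
$$D=(m')^g\,m^{2g-3+p}.$$
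The largest such subset is the *Azumaya locus*. Outside it, every irreducible representation has dimension less than $D$.

### Previous results

- Ganev, Jordan and Safronov [GJS] showed that smooth points are Azumaya for closed surfaces at roots of odd order.
- Frohman, Kania-Bartoszynska and Lê [FKL3] showed, for all roots of unity, that a point is Azumaya if it is smooth in its *slice*, the subvariety on which all peripheral traces are fixed.
- Yu [Yu] determined the Azumaya loci of $F_{1,1}$ and $F_{0,4}$.
- Lê and Yu [LY] conjectured that for closed surfaces the Azumaya locus equals the smooth locus.
- For $4\nmid n$, Karuo and Korinman [KK] exhibited some non-Azumaya points, including the central characters of closed surfaces. They also state that all noncentral reducible characters of closed surfaces are Azumaya. We return to this statement below.

### New results

Consider two conditions on a shadow $x=(\rho,w)$.

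- **(P)** If $\rho(\partial_i)=\pm I$, then $w_i\in\{2,-2\}$.
- **(H)** The character of $\rho$ has trivial stabilizer in $H$.

**Theorem 1.** *Let $\chi\le-3$ and $\zeta^4\ne1$. For $x=(\rho,w)\in Y$ the following are equivalent:*

*(a) $x$ is an Azumaya point;*

*(b) $x$ is a smooth point of $Y$;*

*(c) $\rho$ is irreducible, and (P) and (H) hold.*

A *lift* of a reducible shadow is a pair $(\ell,\lambda)$, with $\ell\in\operatorname{Hom}(H_1(F),\mathbb C^*)$ and $\lambda\in(\mathbb C^*)^p$, such that
$$\rho=\ell\oplus\ell^{-1},\qquad w_i=\lambda_i+\lambda_i^{-1},\qquad \lambda_i^m=\sigma\,\ell(\partial_i).$$
Lifts always exist. Under (P), the tuple $\lambda$ is determined by $x$ up to simultaneous inversion. We then call $x$ *balanced* if $\prod_i\lambda_i=1$. For $F_{1,2}$ this means $w_1=w_2$.

**Theorem 2.** *Let $\chi=-2$ and $\zeta^4\neq1$. Then $x=(\rho,w)$ is Azumaya if and only if (P) and (H) hold, together with one of the following:*

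- *$\rho$ is irreducible;*
- *$F$ is $F_{0,4}$ or $F_{1,2}$, and $x$ is reducible and balanced;*
- *$F=F_{2,0}$, and $\rho$ is reducible but not central.*

The locus for $F_{0,4}$ was found by Yu. We rederive it because we need it in this form. Corollary 3.5 treats $\zeta=\pm i$, and $K$ is commutative if $\zeta=\pm1$ or $F=F_{0,3}$. Together with Yu's result for $F_{1,1}$, this determines the Azumaya locus for every surface with $\chi<0$ and every root of unity.

**Relation to [KK].** Theorem 1 proves the Lê–Yu conjecture for $g\ge3$ and $\zeta^4\ne1$. It therefore contradicts the statement of [KK] on reducible characters in genus at least three, and also the punctured analogue stated there. Theorem 2 confirms their statement in genus two. We use no result of [KK]. Remark 6.3 gives a second short proof of the failure in genus three.

**Method.** For punctured surfaces, sufficiency comes from the fact that $K$ is Cohen–Macaulay over $Z$. The main tool for necessity is Theorem 5.1: under mild hypotheses, a representation at an Azumaya point has only Azumaya constituents on a four-holed sphere.

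## 2. Background

The algebra $K$ is a domain and a finite $Z$-module, and the multicurves form a basis. We use the following results. Numbers in [FKL1] refer to the arXiv version.

**(F1) The center** ([BW], [Lê], [FKL1, Theorems 3.6, 3.8, 4.1]; see also [Yu, §2]). Call a multicurve $\alpha$ *even* if $u(\alpha)=1$ for all $u\in H$. Then $Z$ is generated by the $\partial_i$ and the elements $\prod_jT_m(\gamma_j)$, where $\bigsqcup_j\gamma_j$ is even. The isomorphism $Z\cong\mathbb C[\tilde Y]^H$ is given by
$$\partial_i\mapsto w_i,\qquad \prod_jT_m(\gamma_j)\mapsto\prod_j\sigma\operatorname{tr}\rho(\gamma_j).$$
If $4\mid n$, then $T_m(\gamma)\beta=(-1)^{i(\gamma,\beta)}\beta\,T_m(\gamma)$ for every simple closed curve $\gamma$ and multicurve $\beta$. For planar surfaces $H$ is trivial.

**(F2) Azumaya points** [BG, III.1]. A point $x$ is Azumaya if and only if it is the shadow of an irreducible module of dimension $D$. This holds if and only if $K_x$ is an Azumaya $Z_x$-algebra. In that case $K\otimes_Z\hat Z_x\cong M_D(\hat Z_x)$, and we write $V_x$ for the irreducible module. The non-Azumaya locus is closed.

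**(F3) Slices** [FKL3, Theorem 5]. Let $\chi<0$. Suppose that $\rho$ is a smooth point of the subvariety of $X/H$ on which all peripheral traces equal those of $\rho$. Then every shadow $(\rho,w)$ is Azumaya.

**(F4) Leading terms** [FKL1, Theorem 3.13, Proposition 3.14, Lemma 4.4]. Let $p\geq1$ and $\chi<0$, and fix an ideal triangulation. Intersection numbers with the edges identify multicurves $[f]$ with the elements $f$ of a monoid $\Lambda$. This monoid is the intersection of a lattice with a rational polyhedral cone.

The lexicographic leading term of $[f][f']$ is $\zeta^{b(f,f')}[f+f']$, where $b$ is biadditive and integer valued. The leading term of a nonzero central element is a multiple of $\alpha^m\prod\partial_i^{r_i}$, with $\alpha$ even.

**Restriction.** Let $F'\subset F$ be a subsurface, and let $W$ be an irreducible $K(F)$-module with shadow $(\rho,w)$. A shadow of $F'$ *occurs* in $W$ if it is the shadow of a composition factor of $W$ over $K(F')$.

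The character of an occurring shadow is $u\rho|_{F'}$ for some $u\in H$. Indeed, the $H$-invariant functions on $X(F')$ are spanned by the multicurves that are even in $F$. The formula in (F1) is the same on both surfaces, and invariants separate $H$-orbits.

From now on $\chi(F)\le-2$.

## 3. Smooth points and condition (H)

In this section $m=1$ is allowed. Let $Y^\circ$ be the set of shadows for which $\rho$ is irreducible, (H) holds, and no $\rho(\partial_i)$ equals $\pm I$.

**Lemma 3.1.**

1. *If $\rho$ is irreducible and (P) holds, then $\tilde Y$ is smooth at $(\rho,w)$. If (H) also holds, then so is $Y$.*
2. *Every point of $Y^\circ$ is Azumaya.*
3. *If $p\ge1$, then $Y\setminus Y^\circ$ has codimension at least two.*

*Proof.* At an irreducible $\rho$ the variety $X$ is smooth, with tangent space $H^1(F;\operatorname{ad}\rho)$. The restriction map
$$H^1(F;\operatorname{ad}\rho)\to\bigoplus_iH^1(\partial_i;\operatorname{ad}\rho)\tag{1}$$
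is onto, because $H^2(F,\partial F;\operatorname{ad}\rho)\cong H^0(F;\operatorname{ad}\rho)^*=0$. The trace function on $SL_2$ is critical only at $\pm I$. Hence the differentials $d\operatorname{tr}\rho(\partial_i)$, for those $i$ with $\rho(\partial_i)\ne\pm I$, are linearly independent. Together with (F3), this proves part 2.

For the other indices, (P) gives $T_m'(w_i)\neq0$. So the equations of $\tilde Y$ have independent differentials. Under (H), the map $\tilde Y\to Y$ is étale at the point. This proves part 1.

For part 3, the group $\pi_1F$ is free of rank $k\ge3$, and $\dim X=3k-3$. The reducible characters have dimension $k\le 3k-5$. If $\rho$ is irreducible and $u\rho=h\rho h^{-1}$ with $u\neq1$, we may take $h=\operatorname{diag}(i,-i)$. Each generator is then diagonal or antidiagonal, so these characters have dimension at most $k$. Finally, by (1), the condition $\rho(\partial_i)=\pm I$ has codimension three among irreducible characters. The maps $\tilde Y\to X$ and $\tilde Y\to Y$ are finite, so part 3 follows. ∎

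The next proof uses the degeneration (F4), which Paprocki [Pa] used to show that $K$ is a maximal order.

**Lemma 3.2.** *If $p\ge1$, then $K$ is a maximal Cohen–Macaulay $Z$-module.*

*Proof.* Filter $K$ by the total intersection number with the edges. Resolving crossings does not increase the intersection with any edge. So, by (F4), the product in $\operatorname{gr}K$ is $[f][f']=\zeta^{b(f,f')}[f+f']$.

The elements $[nf]$ span a central subalgebra $\mathbb C[n\Lambda]$ of $\operatorname{gr}K$. As a graded module over it, $\operatorname{gr}K$ is isomorphic to the commutative monoid algebra $\mathbb C[\Lambda]$. The latter is finite over $\mathbb C[n\Lambda]$. It is Cohen–Macaulay by Hochster's theorem on normal affine monoids [Ho]. Thus $\operatorname{gr}K$ is finite and free over $\mathbb C[\bar z_1,\dots,\bar z_r]$, for any homogeneous system of parameters $\bar z_j$ of $\mathbb C[n\Lambda]$.

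If $[f]=\bigsqcup\gamma_j$, then $[nf]$ is the top term of $\prod T_m(\gamma_j)^{n/m}$. This element is central because $n/m$ is even. So the $\bar z_j$ lift to elements $z_j\in Z$. Lifting a homogeneous basis shows that $K$ is finite and free over the polynomial ring $\mathbb C[z_1,\dots,z_r]\subset Z$. ∎

We use the following standard fact twice. An algebra $A$ that is finite and free over a local ring $R$ is Azumaya exactly where the determinant of
$$A\otimes_RA^{\rm op}\to\operatorname{End}_R(A)\tag{2}$$
does not vanish. By the principal ideal theorem, such an algebra is Azumaya as soon as it is Azumaya outside codimension two.

**Proposition 3.3.** *Every smooth point of $Y$ is Azumaya.*

*Proof.* For $p=0$ this is (F3). For $p\geq1$, Lemma 3.2 and the Auslander–Buchsbaum formula show that $K_x$ is free over $Z_x$. By Lemma 3.1 it is Azumaya outside codimension two. ∎

**Proposition 3.4.** *Every Azumaya point satisfies (H).*

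*Proof.* First, $\tilde Y$ is normal. For $p=0$ this is the normality of $X$ [BS]. For $p\ge1$, the ring $\mathbb C[\tilde Y]$ is finite and free over $\mathbb C[X]=K_{-1}(F)$, so it is Cohen–Macaulay by Lemma 3.2. It is regular in codimension one by Lemma 3.1, and Serre's criterion applies.

Suppose that $x=(\rho,w)$ is Azumaya and that $1\neq u\in H$ fixes the character of $\rho$. Choose a simple closed curve $\gamma$ with $u(\gamma)=-1$. The rule $\theta(\beta)=(-1)^{i(\gamma,\beta)}\beta$ defines a $Z$-linear involutive automorphism of $K$. By the Skolem–Noether theorem over $Z_x$, there is $a\in K$, invertible in $K_x$, with $ab=\theta(b)a$ for all $b$.

By (F1), $t=T_m(\gamma)$ satisfies the same relation, and $\theta(t)=t$. Hence $a^2$ and $at$ are central, and $(at)^2=a^2t^2$. As a function on $\tilde Y$, the element $t^2$ is $\operatorname{tr}_\gamma^2$. So the rational function $f=(at)/\operatorname{tr}_\gamma$ satisfies $f^2=a^2$, and it is regular by normality.

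Since $u^*f=-f$, the function $f$ vanishes at the fixed point $(\rho,w)$. Thus $a^2$ vanishes at $x$, contradicting the invertibility of $a$. ∎

**Corollary 3.5.** *If $\zeta=\pm i$, a shadow is Azumaya if and only if it satisfies (H).*

*Proof.* Assume (H). The simple closed curves of nonzero trace span $H_1(\bar F;\mathbb Z/2)$, since any $u$ that is trivial on all of them fixes the character. Choose $2g$ of them forming a basis.

In an irreducible module with this shadow, their squares are nonzero scalars. They commute or anticommute according to the nondegenerate intersection form. So they generate a matrix algebra of size $2^g=D$, and the shadow is Azumaya. The converse is Proposition 3.4. ∎

From now on $m\ge2$.

## 4. Modules for the four-holed sphere

Let $S=F_{0,4}$, so that $D=m$. Let $\gamma_{12}$ and $\gamma_{23}$ be the curves $\partial_1\partial_2$ and $\partial_2\partial_3$. The modules constructed below are the familiar bidiagonal modules of the Askey–Wilson algebra.

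Let $U_q$ have generators $\mathsf e,\mathsf f,\mathsf k^{\pm1}$, with $\mathsf k$ grouplike and
$$\mathsf k\mathsf e=q^2\mathsf e\mathsf k,\qquad \mathsf k\mathsf f=q^{-2}\mathsf f\mathsf k,\qquad [\mathsf e,\mathsf f]=(q-q^{-1})(\mathsf k-\mathsf k^{-1}),$$
$$\Delta\mathsf e=\mathsf e\otimes1+\mathsf k\otimes\mathsf e,\qquad \Delta\mathsf f=\mathsf f\otimes\mathsf k^{-1}+1\otimes\mathsf f.$$
Grade it by $\deg\mathsf f=1=-\deg\mathsf e$. Put $\omega(t)=qt+q^{-1}t^{-1}$. The Casimir element is $\Omega=\mathsf f\mathsf e+\omega(\mathsf k)$.

We use the standard homomorphism $K(S)\to U_q^{\otimes3}$ ([CFG], [CL]). Its image has degree zero and commutes with the diagonal copy of $U_q$. It sends
$$\partial_1,\ \partial_2,\ \partial_3,\ \gamma_{12},\ \gamma_{23},\ \partial_4\quad\text{to}\quad-\Omega_1,\ -\Omega_2,\ -\Omega_3,\ -\Omega_{12},\ -\Omega_{23},\ -\Omega_{123},$$
where $\Omega_J$ is the Casimir element acting on the factors in $J$.

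This map is the Reshetikhin–Turaev invariant of a link, colored by the two-dimensional module, in the complement of three vertical strands. The $R$-matrix truncates on that module, so the only denominators are powers of $q-q^{-1}$. The map is therefore defined at our root of unity.

**Proposition 4.1.** *For the surface $S$:*

1. *A reducible shadow having a lift with $\prod\lambda_i\ne1$ is not Azumaya.*
2. *Some reducible shadow having a lift with $\prod\lambda_i=1$ is Azumaya.*
3. *Every Azumaya point satisfies (P).*

*Proof.* For $\mu,\kappa\in\mathbb C^*$, let $N(\mu,\kappa)$ be the graded module with basis $v_l$, $l\in\mathbb Z$, and action
$$\mathsf kv_l=\kappa q^{-2l}v_l,\qquad\mathsf fv_l=v_{l+1},\qquad\mathsf ev_l=\big(\omega(\mu)-\omega(\kappa q^{-2l})\big)v_{l-1}.$$
On it $\Omega$ acts by $\omega(\mu)$. The Verma module $M(\mu)\subset N(\mu,\mu)$ is spanned by the $v_l$ with $l\geq0$. Put $\phi_l(\mu)=\omega(\mu)-\omega(\mu q^{-2l})$.

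For graded modules $V_1,V_3$, let $W(V_1,\mu_2,V_3)$ be the cokernel of $\mathsf f$ on $V_1\otimes M(\mu_2)\otimes V_3$. Each of its graded pieces is a $K(S)$-module, on which $\partial_4$ acts by $-\omega(\mathsf k)$. Filtering by the degree in the middle factor shows that $V_1\otimes v_0\otimes V_3$ maps isomorphically onto this cokernel.

*Part 1.* Take a lift $(\ell,\lambda)$ and write $\ell_i=\ell(\partial_i)$. Since $(\prod\lambda_i)^m=1$, we have $\prod\lambda_i=q^{2j}$ with $1\le j\le m$. Put $\mu_i=-\lambda_i/q$ for $i\le3$. Let $W_j$ be the piece of degree $j-1$ of $W(M(\mu_1),\mu_2,M(\mu_3))$. It has dimension $j$. On it,
$$\mathsf k=\mu_1\mu_2\mu_3q^{2-2j}=-q^{-1}\lambda_4^{-1},$$
so each of the four $\partial_i$ acts by $w_i$.

Use the basis $b_i=\mu_3^{-i}[v_i\otimes v_0\otimes v_l]$, where $i+l=j-1$. The relation $[\mathsf fy\otimes\mathsf k^{-1}z]=-[y\otimes\mathsf fz]$ gives
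$$\begin{aligned}
-\gamma_{12}\,b_i&=\omega(\mu_1\mu_2q^{-2i})\,b_i-q^{-2l}\phi_i(\mu_1)\,b_{i-1},\\
-\gamma_{23}\,b_i&=\omega(\mu_2\mu_3q^{-2l})\,b_i-q^{2l-2}\phi_l(\mu_3)\,b_{i+1}.
\end{aligned}\tag{3}$$
The eigenvalues of $\gamma_{12}$ are $\nu+\nu^{-1}$ with $\nu=-q^{-1-2i}\lambda_1\lambda_2$, and $\nu^m=\sigma\ell_1\ell_2$. The same computation applies to $\gamma_{23}$. So the character of each composition factor of $W_j$ agrees with that of $\ell\oplus\ell^{-1}$ on the four boundary loops and on $\gamma_{12},\gamma_{23}$.

These six traces determine the remaining coordinate $\operatorname{tr}(\partial_1\partial_3)$ of $X(S)$ as a root of Fricke's monic quadratic. The other root is $\operatorname{tr}(\partial_1\partial_2\partial_3\partial_2^{-1})$. The two roots coincide for $\ell\oplus\ell^{-1}$. Hence every composition factor of $W_j$ has the given shadow. If $\prod\lambda_i\neq1$, then $j<m$, which proves part 1.

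*Part 2.* Take $j=m$, $\mu_1=\mu_3=t$ and $\mu_2=t^{-1}$. For $0<i<m$ we have
$$\phi_i(t)/t\to q(1-q^{-2i})\ne0\qquad(t\to\infty).$$
After division by $t$, the matrices (3) therefore tend to a lowering shift and a raising shift with nonzero weights. These have no common invariant subspace other than zero and the whole space. Irreducibility is an open condition, so $W_m$ is irreducible for large $t$.

*Part 3.* Suppose that $T_m(w_1)=\pm2$ and $w_1\ne\pm2$. Then $w_1=\lambda+\lambda^{-1}$, with $\lambda^2=q^{2j}$ and $0<j<m$. For $\mu_1=-\lambda/q$ we have $\phi_j(\mu_1)=0$, so $M(\mu_1)$ has a graded quotient $L$ of dimension $j$.

The degree zero piece of $W(L,\mu_2,N(\mu_3,\kappa))$ has dimension $j$. By varying $\mu_2,\mu_3,\kappa$ we can give it arbitrary peripheral values $w_2,w_3,w_4$. So for all $w_2,w_3,w_4$ there is a non-Azumaya shadow $(\rho,w)$.

For generic $w_2,w_3,w_4$, the boundary traces force $\rho$ to be irreducible, with $\rho(\partial_i)\ne\pm I$ for $i\ge2$. Lemma 3.1(2) then forces $\rho(\partial_1)=\pm I$, with sign determined by $w_1$.

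The characters of a pair of pants are parametrized by their three boundary traces. Hence the shadows with this $w_1$ and with $\rho(\partial_1)=\pm I$ form a copy of $\mathbb C^3$, with coordinates $w_2,w_3,w_4$. A dense subset of it is non-Azumaya, so all of it is. The other punctures follow by symmetry. ∎

## 5. The restriction theorem

Let $S$ be a four-holed sphere that is a component of $F$ cut along a nonempty family of disjoint, essential, nonperipheral curves. Call the curves that border $S$ the *cutting curves*. Both sides of a cutting curve may lie in $S$.

**Theorem 5.1.** *Let $x=(\rho,w)$ be an Azumaya point of $F$. Assume that $\operatorname{tr}\rho(c)\notin\{0,2,-2\}$ for every cutting curve $c$. Assume also that either $\rho|_S$ is irreducible or $\rho$ is diagonal. Then every shadow of $S$ occurring in $V_x$ is Azumaya.*

*Proof.* Let $y$ be an occurring shadow. After replacing $\rho$ by some $u\rho$, we have $y=(\rho|_S,w')$. Let $Q\subset X(S)$ be the slice through $\rho|_S$, and let $R$ be its completed local ring at that point. By (F1), $\mathbb C[Q]$ is the quotient of $Z(S)$ obtained by setting the four boundary loops equal to the $w_i'$. This gives a map $\tau:Z(S)\to R$. Put
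$$A=K(S)\otimes_{Z(S)}R.$$
We must show that $A$ is Azumaya.

*Step 1. The module $A$ has depth two, and $A$ is Azumaya on the punctured spectrum $\mathcal U$ of $R$.*

The slice $Q$ is a cubic surface
$$t_1t_2t_3+t_1^2+t_2^2+t_3^2=\text{an affine function of }t_1,t_2,t_3.$$
Its projective closure is smooth at infinity, so $Q$ has only finitely many singular points. By (F3), $A$ is Azumaya on $\mathcal U$, of rank $m^2$. The four equations defining $Q$ lower the dimension from six to two. By Lemma 3.2 they form a regular sequence on $K(S)_y$, so $A$ has depth two.

*Step 2. The universal family of characters over $R$ extends from $S$ to $F$.*

Let $G_0\subset SL_2$ be the centralizer of $\rho|_S$. It is $\{\pm I\}$ or the diagonal torus, and in both cases it centralizes all of $\rho$.

Luna's slice theorem [Lu] gives a $G_0$-stable affine subvariety $\Sigma\subset\operatorname{Hom}(\pi_1S,SL_2)$ through $\rho|_S$ such that $\Sigma/\!/G_0\to X(S)$ is étale. Let $\mathcal O$ be the completed local ring of $\Sigma$ at $\rho|_S$, modulo the four equations fixing the boundary traces. Since $G_0$ is reductive, $\mathcal O^{G_0}=R$. Let $\rho_{\mathcal O}:\pi_1S\to SL_2(\mathcal O)$ be the tautological representation.

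Let $c\in\pi_1S$ be a boundary loop lying along a cutting curve. The matrices $\rho(c)$ and $\rho_{\mathcal O}(c)$ have the same two distinct constant eigenvalues. Let $\Pi_\pm$ and $\Pi'_\pm$ be their respective eigenprojections, and put
$$h_c=\Pi'_+\Pi_++\Pi'_-\Pi_-,\qquad g_c=h_c/\sqrt{\det h_c}.$$
Here $h_c\equiv I$ modulo the maximal ideal, and we take the square root congruent to $1$. Then $g_c\in SL_2(\mathcal O)$ and $\rho_{\mathcal O}(c)g_c=g_c\rho(c)$.

Shrink $S$ slightly, so that its complement contains collars of the cutting curves. Use the $g_c$ to glue the local system $\rho_{\mathcal O}$ on $S$ to the constant family $\rho\otimes\mathcal O$ on the complement. The result is a representation
$$\tilde\rho:\pi_1F\to SL_2(\mathcal O).$$
It deforms $\rho$, extends $\rho_{\mathcal O}$, and has constant peripheral traces.

Each value of $\tilde\rho$ is a product of values of $\rho_{\mathcal O}$, matrices $g_c^{\pm1}$, and values of $\rho$. All these matrix-valued functions are $G_0$-equivariant for conjugation. For the values of $\rho$ this holds because $G_0$ centralizes $\rho$. Hence all traces of $\tilde\rho$ lie in $\mathcal O^{G_0}=R$. Together with the constants $w_i$, they define a homomorphism
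$$s:Z(F)\to R$$
whose reduction modulo the maximal ideal is $x$.

*Step 3. There is a nonzero $A$-module that is finite and free over $R$.*

Since $x$ is Azumaya, $K(F)\otimes_sR\cong\operatorname{End}_R(\mathcal M)$, where $\mathcal M=R^D$ reduces to $V_x$. The image of $R\otimes Z(S)$ in $\operatorname{End}_R(\mathcal M)$ is a finite commutative $R$-algebra, so it is a product of complete local rings. As $y$ occurs in $V_x$, one factor $B_y$ corresponds to $y$. Its idempotent cuts out a nonzero, $K(S)$-stable, $R$-free summand $\mathcal M_y$ of $\mathcal M$.

There are two homomorphisms $Z(S)\to B_y$: the action on $\mathcal M_y$, and the map induced by $\tau$. Both reduce to $y$. By the construction of $s$, they agree on the subalgebra generated by $\mathbb C[X(S)]^H$ and by those boundary loops of $S$ that are peripheral in $F$.

We claim that $Z(S)$ is unramified at $y$ over this subalgebra. Suppose that $u\in H$ fixes the character of $\rho|_S$. It is trivial on the cutting curves, since their traces are nonzero. It is also trivial on the punctures, and hence on all of $\pi_1S$. Thus $X(S)\to X(S)/H$ is étale at $\rho|_S$. Moreover, at a boundary loop along a cutting curve we have $T_m(w_i')\ne\pm2$, so $T_m'(w_i')\neq0$. This proves the claim.

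The two homomorphisms therefore coincide, and $\mathcal M_y$ is an $A$-module.

*Step 4. Conclusion.*

Over $\mathcal U$, the Azumaya algebra $A$ embeds in $\mathcal End(\mathcal M_y)$. The trace form of $\mathcal End(\mathcal M_y)$ restricts to a nonzero constant multiple of the reduced trace form of $A$, which is perfect. Orthogonal projection therefore makes $A|_{\mathcal U}$ a direct summand of $\mathcal End(\mathcal M_y)|_{\mathcal U}$.

Both modules have depth two, so they equal their modules of sections over $\mathcal U$. Thus $A$ is a direct summand of a free $R$-module, and hence is free. The determinant of (2) does not vanish on $\mathcal U$, and $\dim R=2$. So it is a unit, and $A$ is Azumaya. ∎

## 6. Proof of Theorem 1

**Proposition 6.1.** *If $\chi\le-2$, every Azumaya point satisfies (P).*

*Proof.* By Proposition 4.1 we may assume that $F\ne F_{0,4}$. Fix $i$, a sign $\eta$, and a value $w_i\ne\pm2$ with $T_m(w_i)=2\sigma\eta$. Let $X_\eta\subset X$ be the closed set where $\rho(\partial_i)=\eta I$.

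The set $X_\eta$ is irreducible. For $p\geq2$ this holds because $\partial_i$ belongs to a free basis of $\pi_1F$. For $p=1$ we have $g\ge2$. Then $X_{+1}=X(\bar F)$ is irreducible, and $X_{-1}$ is the twisted character variety, which is smooth and connected [Hi].

Fill in the $i$th puncture and choose a pants decomposition of the resulting surface. The pair of pants containing the filled point gives a four-holed sphere $S\subset F$. Consider the open subset of $X_\eta$ where $\rho|_S$ is irreducible and the cutting curves have traces outside $\{0,\pm2\}$.

This subset is nonempty. To see this, assign generic traces to the pants curves and the other punctures. Realize them by irreducible representations of the pairs of pants, inserting the monodromy $\eta I$ at the filled point, and glue. So the subset is dense in $X_\eta$.

Let $x$ be a shadow over this subset with the given $w_i$. If $x$ were Azumaya, every shadow of $S$ occurring in $V_x$ would violate (P). This contradicts Theorem 5.1 and Proposition 4.1(3).

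The points of $\tilde Y$ over $X_\eta$ with the given $w_i$ form a finite flat cover of $X_\eta$. So the points just treated are dense among them. As the non-Azumaya locus is closed, none of these points is Azumaya. ∎

**Proposition 6.2.** *If $\chi\le-3$, no reducible shadow is Azumaya.*

*Proof.* Cut $F$ along curves $a_1,\dots,a_g$ to obtain a sphere $F_0$ with $2g+p\ge5$ holes. Choose three holes $c_1,c_2,c_3$ as follows:

- if $g\geq2$, both sides of $a_1$ and one side of $a_2$;
- if $g=1$, one side of $a_1$ and two punctures;
- if $g=0$, three punctures.

Let $c\subset F_0$ be a curve enclosing these three holes, and let $S$ be the four-holed sphere it cuts off. Every cutting curve of $S$ is nonzero in $H_1(F)$.

There are at least two holes on each side of $c$. So $F_0$ contains a curve $d$ with $i(c,d)=2$. The skein relation gives
$$cd-dc=(q-q^{-1})(d'-d'')\neq0,\tag{4}$$
where $d'$ and $d''$ are nonisotopic simple closed curves.

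The lifts $(\ell,\lambda)$ form a finite étale cover of the torus $\operatorname{Hom}(H_1(F),\mathbb C^*)$. Those for which $\ell^4\ne1$ on every cutting curve are therefore dense. It suffices to treat a shadow $x$ with such a lift. Suppose that $x$ is Azumaya. Then Theorem 5.1 applies.

Let $B$ be the $\hat Z_x$-subalgebra of $K\otimes_Z\hat Z_x=M_D(\hat Z_x)$ generated by $c_1,c_2,c_3$ and all $T_m(\gamma)$ with $\gamma$ a simple closed curve in $S$. These generators come from the center of $K(F_0)$. So $B$ is commutative and commutes with $c$ and $d$. By (4), $c\notin B$.

Write $B$ as a product of complete local rings $Be$. The residue of $T_m(c)$ in each factor is $\pm\operatorname{tr}\rho(c)\ne\pm2$. By Hensel's lemma,
$$T_m(t)-T_m(c)=\prod_{k=1}^m(t-r_k)\quad\text{in }Be[t],$$
where the $r_k$ have distinct residues. If $c$ has only one eigenvalue on $eV_x$, then all but one of the factors $ce-r_k$ are invertible on $e\hat Z_x^D$. The remaining factor vanishes, so $ce\in Be$. Since $c\notin B$, there is an $e$ such that $c$ has two distinct eigenvalues on $eV_x$.

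The two generalized eigenspaces are $K(S)$-modules. So two shadows of $S$ occur in $V_x$ that have the same reducible character and the same values at $c_1,c_2,c_3$, but different values at $c$.

Choose lifts of these two shadows with the same $\ell,\lambda_1,\lambda_2,\lambda_3$. Their values of $\lambda_4$ differ, so one of them has $\prod\lambda_i\ne1$. By Proposition 4.1(1) that shadow is not Azumaya. This contradicts Theorem 5.1. ∎

*Proof of Theorem 1.* Lemma 3.1 gives (c)⇒(b). Proposition 3.3 gives (b)⇒(a). Propositions 3.4, 6.1 and 6.2 give (a)⇒(c). ∎

**Remark 6.3 (a second proof in genus three).** The following argument does not use Section 5. Let $4\nmid n$, let $S=F_{0,4}$, and let $F=F_{3,0}$ be the boundary of the handlebody $S\times[0,1]$. Then $K(F)$ acts on the skein module $K(S)$ of the handlebody. Its center acts through $\mathbb C[X(S)]$ ([Lê], [FKL3]). Over this ring $K(S)$ is torsion free of rank $m^6=D$.

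Let $\rho\in X(S)$ be diagonal, with no boundary trace equal to $\pm2$. Let $R$ be the completed local ring of $X(S)$ at $\rho$, which is a normal domain. Suppose that the induced character of $F$ is Azumaya. Then $K(S)\otimes R$ is an $M_D(R)$-module, so it is isomorphic to $L^{\oplus D}$ for a torsion-free module $L$ of rank one.

The trace splits off a summand $R$ of $K(S)\otimes R$, so $L\cong R$ by the Krull–Schmidt theorem. Since $Y(S)\to X(S)$ is étale over $\rho$, the algebra $K(S)$ is free over its center at every shadow over $\rho$. By (2) and Lemma 3.1, all these shadows are Azumaya. But one of them carries the one-dimensional module $W_1$ of Section 4, a contradiction.

## 7. Proof of Theorem 2

Let $\chi=-2$. Conditions (P) and (H) are necessary by Propositions 6.1 and 3.4. For irreducible $\rho$ they are sufficient, by Lemma 3.1 and Proposition 3.3. It remains to treat reducible shadows satisfying (P) and (H).

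For $F_{0,4}$ and $F_{1,2}$, and $\xi^m=1$, let $Y_\xi$ be the set of shadows having a lift with $\prod\lambda_i=\xi$. These sets cover the reducible shadows. They are closed, because the map from lifts to $Y$ is finite. The lifts with $\prod\lambda_i=1$ form a three-dimensional torus, so $Y_1$ is irreducible of dimension three.

**Lemma 7.1.** *Let $F$ be $F_{0,4}$ or $F_{1,2}$. If $Y_1$ contains one Azumaya point, then every balanced shadow satisfying (P) and (H) is Azumaya.*

*Proof.* We use two purity theorems. Let $R$ be a local complete intersection of dimension at least four, with punctured spectrum $\mathcal U$.

- The map $\operatorname{Br}(R)\to\operatorname{Br}(\mathcal U)$ is an isomorphism [ČS, Theorem 7.2.5].
- A vector bundle $\mathcal V$ on $\mathcal U$ is free if $\Gamma(\mathcal U,\mathcal End\,\mathcal V)$ has depth at least four [Če, Theorem 2.3].

Here $X$ is the Fricke hypersurface in $\mathbb C^7$, so $\tilde Y$ is a complete intersection of dimension six. Hence $Y$ is a local complete intersection wherever (H) holds.

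Suppose that a shadow $x$ as in the statement is not Azumaya. Let $C$ be an irreducible component of the non-Azumaya locus through $x$. The point $x$ lies on no $Y_\xi$ with $\xi\ne1$, and (P) and (H) are open conditions. So near $x$ every non-Azumaya point lies on $Y_1$. Thus $C$ is a proper closed subset of $Y_1$, and it has codimension at least four in $Y$.

Let $R$ be the strict henselization of the local ring of $Y$ at the generic point of $C$. Then $K\otimes R$ is Azumaya on $\mathcal U$, and $\operatorname{Br}(\mathcal U)=\operatorname{Br}(R)=0$. So its restriction to $\mathcal U$ is $\mathcal End\,\mathcal V$ for a vector bundle $\mathcal V$.

By Lemma 3.2, $K\otimes R$ has depth at least four, and in particular it equals $\Gamma(\mathcal U,\mathcal End\,\mathcal V)$. Hence $\mathcal V$ is free and $K\otimes R\cong M_D(R)$. This contradicts the choice of $C$. ∎

**The surface $F_{0,4}$.** Theorem 2 follows from Proposition 4.1 and Lemma 7.1.

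For the other two surfaces put $r=2m'/m$. Thus $r=4$ if $4\mid n$, and $r=2$ otherwise.

**Lemma 7.2.** *Let $E$ be a one-holed torus and $a\subset E$ a nonseparating curve. Let $W$ be an irreducible $K(E)$-module whose shadow $y$ has character $\ell\oplus\ell^{-1}$, with $\ell(a)^r\neq1$. Then $a$ has $m'$ distinct eigenvalues on $W$.*

*Proof.* The slice through this character is the Cayley cubic $t_1^2+t_2^2+t_3^2-t_1t_2t_3=4$, which is singular only at the central characters. The hypothesis shows that our character is noncentral and satisfies (H). So $y$ is Azumaya by (F3).

Triangulate $E$ so that $a$ has edge coordinates $(0,1,1)$. The peripheral loop has coordinates $(2,2,2)$. By (F4), the leading term of a nonzero central element has coordinates with $f_2-f_1\equiv0\pmod{m'}$. Comparing leading terms shows that $1,a,\dots,a^{m'-1}$ are linearly independent over $Z(E)$. By flatness they are independent over $\hat Z_y$.

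The element $T_{m'}(a)$ is central, and its value at $y$ is not $\pm2$. So $T_{m'}(t)-T_{m'}(a)$ splits over $\hat Z_y$, with $m'$ roots having distinct residues. If one residue were not an eigenvalue of $a$ on $W$, the corresponding factor would be invertible at $t=a$. Then $a$ would satisfy a monic polynomial of degree $m'-1$, a contradiction. ∎

Now let $F$ be $F_{1,2}$ or $F_{2,0}$. Choose disjoint one-holed tori $E_1,\dots,E_g$ in $F$ and nonseparating curves $a_j\subset E_j$. Cutting along the $a_j$ gives a four-holed sphere $S$.

Suppose that $x$ has a lift $(\ell,\lambda)$, and let $W$ be an irreducible module with shadow $x$. A shadow of $S$ occurring in $W$ takes the same value on the two sides of $a_j$, where $\ell$ takes inverse values. So it has a lift whose entries are
$$(\lambda_1,\lambda_2,\nu,\nu^{-1})\ \text{ for }F_{1,2},\qquad(\nu_1,\nu_1^{-1},\nu_2,\nu_2^{-1})\ \text{ for }F_{2,0}.\tag{5}$$

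**Lemma 7.3.** *Suppose that $\ell(a_j)^r\ne1$ for all $j$. If $F=F_{1,2}$, suppose also that $x$ satisfies (P) and is balanced. Then $x$ is Azumaya.*

*Proof.* The algebras $K(E_j)$ commute with one another. By Lemma 7.2, the $a_j$ therefore have at least $(m')^g$ nonzero joint eigenspaces in $W$.

Each joint eigenspace is a $K(S)$-module. The shadows of its composition factors satisfy (P), and they are balanced by (5). By the case $F_{0,4}$, each composition factor has dimension $m$. Thus $\dim W\ge(m')^gm=D$. ∎

**The surface $F_{1,2}$.** Lemma 7.3 provides an Azumaya point on $Y_1$, so Lemma 7.1 gives sufficiency.

For necessity, let $\xi\neq1$ and take a lift with $\lambda_1\lambda_2=\xi$ and $\ell(a_1)^4\ne1$. Its shadow is not Azumaya, by Theorem 5.1, (5) and Proposition 4.1(1). Such shadows are dense in $Y_\xi$, so no point of $Y_\xi$ is Azumaya.

**The surface $F_{2,0}$.** Let $\rho=\ell\oplus\ell^{-1}$ be noncentral and satisfy (H). Then $\ell^2\ne1$. If $4\mid n$, then also $\ell^4\neq1$, since otherwise $u=\ell^2$ would fix the character. So $\ell^r\ne1$.

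Choose a symplectic basis $a_1,b_1,a_2,b_2$ of $H_1(F)$ with $\ell(a_1)^r\neq1$. If $\ell(a_2)^r=1$, replace $a_2$ by $a_2+a_1$ and $b_1$ by $b_1-b_2$. Realize this basis by curves in two disjoint one-holed tori. Lemma 7.3 shows that $\rho$ is Azumaya.

Finally we exclude central characters, using the Witten–Reshetikhin–Turaev module, as is done in [KK] for $4\nmid n$. Since $n\geq6$ is even, [BHMV] gives a nonzero $K(F)$-module with the following property. For every pants decomposition it has a basis indexed by certain colorings of the three curves by integers $0\le k\le m-2$. A pants curve acts on a basis vector by $-q^{k+1}-q^{-k-1}$, where $k$ is its color.

This module has dimension at most $(m-1)^3<D$. So the shadow $\rho$ of any irreducible submodule is not Azumaya. The eigenvalues show that $\operatorname{tr}\rho(\gamma)=\pm2$ for every simple closed curve $\gamma$. In particular no such trace is zero, so (H) holds. By the cases already proved, $\rho$ must be central.

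If $4\mid n$, there is only one central shadow. Otherwise $m$ is odd, and the automorphisms $\alpha\mapsto u(\alpha)\alpha$ of $K$, for $u\in H^1(F;\{\pm1\})$, permute the central shadows transitively. Hence no central shadow is Azumaya. This completes the proof of Theorem 2. ∎

## References

[Ba] J. W. Barrett, *Skein spaces and spin structures*, Math. Proc. Cambridge Philos. Soc. 126 (1999).

[BS] G. Bellamy, T. Schedler, *Symplectic resolutions of character varieties*, Geom. Topol. 27 (2023).

[BHMV] C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, *Topological quantum field theories derived from the Kauffman bracket*, Topology 34 (1995).

[BW] F. Bonahon, H. Wong, *Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations*, Invent. Math. 204 (2016).

[BG] K. A. Brown, K. R. Goodearl, *Lectures on Algebraic Quantum Groups*, Birkhäuser, 2002.

[Če] K. Česnavičius, *Grothendieck–Lefschetz for vector bundles*, Algebr. Geom. 7 (2020); arXiv:1802.08203.

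[ČS] K. Česnavičius, P. Scholze, *Purity for flat cohomology*, Ann. of Math. 199 (2024); arXiv:1912.10932.

[CL] J. Cooke, A. Lacabanne, *Higher rank Askey–Wilson algebras as skein algebras*, arXiv:2205.04414.

[CFG] N. Crampé, L. Frappat, J. Gaboriaud, L. Poulain d'Andecy, E. Ragoucy, L. Vinet, *The Askey–Wilson algebra and its avatars*, J. Phys. A 54 (2021).

[FKL1] C. Frohman, J. Kania-Bartoszynska, T. Lê, *Unicity for representations of the Kauffman bracket skein algebra*, Invent. Math. 215 (2019); arXiv:1707.09234.

[FKL2] C. Frohman, J. Kania-Bartoszynska, T. Lê, *Dimension and trace of the Kauffman bracket skein algebra*, Trans. Amer. Math. Soc. Ser. B 8 (2021).

[FKL3] C. Frohman, J. Kania-Bartoszynska, T. Lê, *Sliced skein algebras and geometric Kauffman bracket*, arXiv:2310.06189.

[GJS] I. Ganev, D. Jordan, P. Safronov, *The quantum Frobenius for character varieties and multiplicative quiver varieties*, arXiv:1901.11450.

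[Hi] N. Hitchin, *The self-duality equations on a Riemann surface*, Proc. London Math. Soc. 55 (1987).

[Ho] M. Hochster, *Rings of invariants of tori, Cohen–Macaulay rings generated by monomials, and polytopes*, Ann. of Math. 96 (1972).

[KK] H. Karuo, J. Korinman, *Azumaya loci of skein algebras*, arXiv:2211.13700.

[Lê] T. Lê, *On Kauffman bracket skein modules at roots of unity*, Algebr. Geom. Topol. 15 (2015).

[LY] T. Lê, T. Yu, *Stated skein modules of marked 3-manifolds/surfaces, a survey*, arXiv:2005.14577.

[Lu] D. Luna, *Slices étales*, Bull. Soc. Math. France, Mémoire 33 (1973).

[Pa] J. Paprocki, *Quantum torus methods for Kauffman bracket skein modules*, arXiv:1910.01676.

[Yu] T. Yu, *Explicit representations and Azumaya loci of skein algebras of small surfaces*, arXiv:2312.00446.
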